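\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Sp}{\mathcal{S}^{d-1}}
\newcommand{\unif}{\mathcal{U}(\Sp)}
\newcommand{\Hk}{\mathcal{H}_k(\Sp)}
\newcommand{\cd}{\stackrel{\mathcal{D}}{\longrightarrow}}

\begin{document}

\title{\bf A finite-dimensional proof of the limit theorem for maximal projection tests on the hypersphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Borodavka and Ebner obtained the null limit of their maximal projection tests of uniformity from a central limit theorem in Banach spaces, and they computed its covariance kernel with the Funk--Hecke theorem. We prove the same theorem, for every dimension and every power, without either tool. The underlying process is a fixed linear image of a normalized sum of independent random vectors with identity covariance matrix. The multivariate central limit theorem then gives the convergence, and the covariance kernel is a scalar product of two explicit vectors. The two facts on spherical harmonics that enter are proved in full. The same representation yields the spectrum of the covariance operator and the limit under contiguous alternatives.
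\end{abstract}

\section{Introduction}\label{sec:intro}
Let $d\ge2$, and let $U_1,\ldots,U_n$ be independent and identically distributed (iid.) column vectors on the unit hypersphere $\Sp=\{x\in\R^d:\|x\|=1\}$. A basic question of directional statistics is whether their law is the uniform distribution $\unif$, that is, whether
\begin{equation*}
H_0:\Pb^{U_1}=\unif
\end{equation*}
is true. The tests of Rayleigh \cite{R} and Bingham \cite{B} use the first and the second sample moments, respectively. Both belong to the Sobolev class of Gin\'e \cite{G}, and many further procedures are surveyed in \cite{GV}.

Throughout, $U$ has the law $\unif$ and $\beta\in\N$ is fixed. By rotational invariance, $\psi_d(\beta)=\E(b^\top U)^\beta$ has the same value for all $b\in\Sp$. Borodavka and Ebner \cite{BE} reject $H_0$ for large values of
\begin{equation*}
T_{n,\beta}=\max_{b\in\Sp}Z_{n,\beta}^2(b),\qquad\text{where}\quad
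Z_{n,\beta}(b)=\frac1{\sqrt n}\sum_{j=1}^n\left((b^\top U_j)^\beta-\psi_d(\beta)\right).
\end{equation*}
The choice $\beta=1$ gives Rayleigh's test. For $\beta=2$ the statistic is $n$ times the squared spectral norm of the centred scatter matrix.

The main theorem of \cite{BE}, Theorem 2.1 there, says that under $H_0$ the process $Z_{n,\beta}$ converges to a Gaussian process whose covariance kernel is a finite Legendre series. We know of no proof for general $\beta$ other than the original one, which follows Baringhaus and Henze \cite{BH} and has two separate parts. The convergence comes from a Lipschitz estimate and a central limit theorem in Banach spaces under a metric entropy condition, see \cite{AG}, Corollary 7.17. The kernel is computed in \cite{BE}, Lemma B.1, from the Funk--Hecke theorem and the orthogonality relations of the Legendre polynomials on $[-1,1]$.

We replace both parts by one identity, which separates the direction from the observation:
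\begin{equation}\label{eq:key}
(b^\top u)^\beta-\psi_d(\beta)=g(b)^\top\Phi(u),\qquad b,u\in\Sp.
\end{equation}
Here $g$ and $\Phi$ are continuous maps into a Euclidean space, and $\Phi(U)$ is centred with identity covariance matrix. Thus $Z_{n,\beta}(\cdot)$ converges to $g(\cdot)^\top N$ for a standard normal vector $N$, and the kernel is $g(b)^\top g(c)$. There is no tightness to establish and no integral to evaluate. The complete proof quotes only the multivariate central limit theorem, the continuous mapping theorem and Green's identity.

The ingredients are classical. The vector $\Phi$ consists of spherical harmonics, and the asymptotic normality of its sample mean is the usual route to the null distribution of finite Sobolev tests, see \cite{G} and \cite{GPV}, Section 3. For $\beta=2$, tests based on extreme eigenvalues go back to Anderson and Stephens \cite{AS}, and they are analysed through the Gaussian limit of the scatter matrix in \cite{CPV}. Kuriki and Takemura \cite{KT} write the limits of projection skewness and kurtosis as linear forms in a finite Gaussian vector, and \cite{BE}, Proposition 2.4, expands the limit of $Z_{n,\beta}$ in spherical harmonics once its existence is known. Our contribution is to make this expansion before passing to the limit, where it proves the whole theorem.

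Section \ref{sec:null} states the theorem and its consequences under $H_0$. Section \ref{sec:cont} treats contiguous alternatives, and Section \ref{sec:concl} concludes. Appendix \ref{sec:AppA} contains the only lemma, and Appendix \ref{sec:AppB} contains the proofs of the results.

\section{Asymptotic null distribution of \texorpdfstring{$T_{n,\beta}$}{T}}\label{sec:null}
We view $Z_{n,\beta}$ as a random element of $C(\Sp,\R)$, the space of continuous real functions on $\Sp$ with the supremum norm $\|\cdot\|_\infty$.

For $k\in\N_0$, the space $\Hk$ of spherical harmonics of order $k$ consists of the restrictions to $\Sp$ of the real polynomials $p$ that are homogeneous of degree $k$ and satisfy $\Delta p=0$. Its dimension $\nu_d(k)$ is positive, as the example $p(x)=\mathrm{Re}\,(x_1+\mathrm{i}x_2)^k$ shows. Choose a basis of $\Hk$ that is orthonormal for $\langle f_1,f_2\rangle=\E f_1(U)f_2(U)$, and arrange it in a column vector $\Phi_k$, with $\Phi_0=1$. As in \cite{BE}, the $d$-dimensional Legendre polynomial $P_k^d$ and the constants $c_{k,d}(\beta)$ are defined by
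\begin{align}
\nu_d(k)P_k^d(b^\top c)&=\Phi_k(b)^\top\Phi_k(c),&& b,c\in\Sp,\label{eq:leg}\\
t^\beta&=\sum_{k=0}^\beta c_{k,d}(\beta)P_k^d(t),&& t\in[-1,1].\label{eq:mono}
\end{align}
Lemma \ref{lem} shows that these definitions make sense. We abbreviate $a_k=c_{k,d}(\beta)/\nu_d(k)$.

\begin{theorem}[\cite{BE}, Theorem 2.1 with formula (2.1)]\label{thm:null}
Let $d\ge2$ and $\beta\in\N$, and let $U_1,U_2,\ldots$ be iid. with law $\unif$. Then
\begin{equation*}
Z_{n,\beta}\cd Z_\beta\quad\text{in }C(\Sp,\R),
\end{equation*}
where $Z_\beta$ is a centred Gaussian process with continuous paths. Its covariance kernel is $\rho_\beta(b,c)=\eta_\beta(b,c)-\psi_d^2(\beta)$, where
\begin{equation}\label{eq:eta}
\eta_\beta(b,c)=\E(b^\top U)^\beta(c^\top U)^\beta=\sum_{k=0}^\beta\frac{(c_{k,d}(\beta))^2}{\nu_d(k)}P_k^d(b^\top c),\qquad b,c\in\Sp.
\end{equation}
\end{theorem}

The functional $f\mapsto\|f\|_\infty^2$ is continuous, so the limit of the test statistic follows.

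\begin{corollary}
Under $H_0$ we have $T_{n,\beta}\cd\max_{b\in\Sp}Z_\beta^2(b)$.
\end{corollary}

\begin{remark}
The proof constructs the limit as
\begin{equation*}
Z_\beta(b)=\sum_{k=1}^\beta a_k\Phi_k(b)^\top N^{(k)},
\end{equation*}
with independent standard normal vectors $N^{(k)}$ in $\R^{\nu_d(k)}$. This is the representation that \cite{BE}, Proposition 2.4, obtains from Mercer's theorem. The proof also shows that $\rho_\beta(b,c)=\sum_{k=1}^\beta a_k^2\Phi_k(b)^\top\Phi_k(c)$. Hence the covariance operator $K_\beta f(b)=\E\rho_\beta(b,U)f(U)$ on $L^2(\Sp)$ equals $\sum_{k=1}^\beta a_k^2\Pi_k$, where $\Pi_k$ is the orthogonal projection onto $\Hk$. It is therefore positive and of finite rank, with spectrum $\{0,a_1^2,\ldots,a_\beta^2\}$, which is \cite{BE}, Proposition 2.3.
\end{remark}

\begin{remark}
The convergence alone does not even need Lemma \ref{lem}. One may separate the variables with Kronecker powers, $(b^\top u)^\beta=(b^{\otimes\beta})^\top u^{\otimes\beta}$, as in the representations of \cite{KT}, and apply the central limit theorem to the vectors $U_j^{\otimes\beta}$. This leaves the series in \eqref{eq:eta} to be derived by a second argument. In the coordinates $\Phi_k$ the covariance matrix is the identity, and no second argument is required.
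\end{remark}

The values of the $a_k$ play no role in the proof of Theorem \ref{thm:null}. They are given by a nested alternating sum in \cite{BE}, Proposition A.8, and we record a product formula. It is a form of the classical inversion formula for ultraspherical polynomials, see \cite{DLMF}, \S18.18(iv).

\begin{prop}\label{prop:coef}
Let $0\le k\le\beta$. If $\beta-k$ is odd, then $a_k=0$. If $\beta-k=2l$, then
\begin{equation*}
a_k=\frac{\beta!}{2^l\,l!\;d(d+2)\cdots(d+\beta+k-2)}.
\end{equation*}
\end{prop}

In particular $c_{k,d}(\beta)\ge0$, as conjectured in \cite{BE}, Example 3.3.

\section{Contiguous alternatives}\label{sec:cont}
Let $h:\Sp\to\R$ be bounded and measurable with $\E h(U)=0$. For large $n$, the function $1+h/\sqrt n$ is a probability density with respect to $\unif$. Let $U_{n1},\ldots,U_{nn}$ be iid. with this density, and compute $Z_{n,\beta}$ from them. The next result is proved in \cite{BE} with Le Cam's first and third lemmas. Given \eqref{eq:key}, it reduces to the expansion of one characteristic function.

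\begin{theorem}[\cite{BE}, Theorem 3.1]\label{thm:cont}
Under these alternatives, $Z_{n,\beta}\cd Z_\beta+S_\beta^*$ in $C(\Sp,\R)$, where $Z_\beta$ is the process of Theorem \ref{thm:null} and
\begin{equation*}
S_\beta^*(b)=\E\left[\left((b^\top U)^\beta-\psi_d(\beta)\right)h(U)\right],\qquad b\in\Sp.
\end{equation*}
Consequently, $T_{n,\beta}\cd\max_{b\in\Sp}(Z_\beta(b)+S_\beta^*(b))^2$.
\end{theorem}

\begin{example}
Let $h\ne0$ be a spherical harmonic of order $r\ge1$, for instance $h=P_r^d(\theta^\top\cdot)$ with $\theta\in\Sp$. Identity \eqref{eq:sep} below and orthogonality give $S_\beta^*=a_rh$ for $r\le\beta$, and $S_\beta^*=0$ for $r>\beta$. By Proposition \ref{prop:coef}, the shift is non-zero exactly if $r\le\beta$ and $\beta-r$ is even.
\end{example}

\section{Conclusion and outlook}\label{sec:concl}
For fixed $d$ and $\beta$, the process $Z_{n,\beta}$ depends on the data only through finitely many sample means of orthonormal functions. This explains its limits under the null hypothesis and under contiguous alternatives, as well as the form of the covariance kernel. The proof of Theorem \ref{thm:null} applies unchanged when $t^\beta$ is replaced by any polynomial. It does not cover non-polynomial functions of the projections, or a dimension or power that grows with $n$. The Bahadur efficiencies of \cite{BE} are a separate matter and are not treated here.

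\appendix
\section{Two facts on spherical harmonics and Legendre polynomials}\label{sec:AppA}
The following facts and the arguments for them are textbook material, see \cite{Gr}, Chapter 3, or \cite{SW}, Chapter IV. The original proof in \cite{BE} quotes both of them. We prove them so that the argument can be checked from the definitions.

\begin{lemma}\label{lem}
\begin{enumerate}[label=\roman*)]
\item Spherical harmonics of different orders are orthogonal.
\item For each $k\in\N_0$, exactly one polynomial $P_k^d$ satisfies \eqref{eq:leg}, and $P_0^d,\ldots,P_k^d$ form a basis of the polynomials of degree at most $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Let $p$ and $q$ be harmonic and homogeneous of degrees $k\ne l$. Their outer normal derivatives on $\Sp$ are $kp$ and $lq$. With $\sigma$ the surface measure, Green's identity gives
\begin{equation*}
(k-l)\int_{\Sp}pq\,\mathrm{d}\sigma=\int_{\|x\|\le1}(q\Delta p-p\Delta q)\,\mathrm{d}x=0.
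\end{equation*}

ii) Two orthonormal bases differ by an orthogonal matrix, so $G(b,c)=\Phi_k(b)^\top\Phi_k(c)$ does not depend on the basis. An orthogonal map $A$ of $\R^d$ preserves $\Delta$ and $\unif$. Hence $\Phi_k(A\,\cdot)$ is again an orthonormal basis of $\Hk$, and $G(Ab,Ac)=G(b,c)$.

Put $t=b^\top c$ and $s=\sqrt{1-t^2}$, and let $e_1,e_2$ be the first two unit vectors. For either sign, some $A$ sends $b$ to $e_1$ and $c$ to $te_1\pm se_2$. Therefore
\begin{equation*}
G(b,c)=\tfrac12\big(G(e_1,te_1+se_2)+G(e_1,te_1-se_2)\big).
\end{equation*}
The right-hand side is a polynomial in $(t,s)$ of degree at most $k$ in which the odd powers of $s$ cancel. Since $s^2=1-t^2$, it is a polynomial in $t$ of degree at most $k$. This defines $\nu_d(k)P_k^d(t)$, and uniquely so, because $b^\top c$ takes every value in $[-1,1]$.

Finally, $\nu_d(k)P_k^d(1)=\E\|\Phi_k(U)\|^2=\nu_d(k)$. So the functions $P_k^d(e_1^\top\cdot)\in\Hk$, $k\in\N_0$, are non-zero, and by i) they are mutually orthogonal. Thus $P_0^d,\ldots,P_k^d$ are $k+1$ linearly independent polynomials of degree at most $k$.
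\end{proof}

\section{Proofs of main results}\label{sec:AppB}

\noindent\textbf{Proof of Theorem \ref{thm:null}.}
Let $m=\nu_d(1)+\cdots+\nu_d(\beta)$, and define the $\R^m$-valued functions
\begin{equation*}
\Phi=(\Phi_1^\top,\ldots,\Phi_\beta^\top)^\top,\qquad g=(a_1\Phi_1^\top,\ldots,a_\beta\Phi_\beta^\top)^\top .
\end{equation*}
By Lemma \ref{lem} i), the constant $1$ and the components of $\Phi$ are orthonormal. In other words, $\E\Phi(U)=0$ and $\E\Phi(U)\Phi(U)^\top=I_m$. Inserting \eqref{eq:leg} into \eqref{eq:mono} gives $(b^\top u)^\beta=a_0+g(b)^\top\Phi(u)$. Taking the expectation at $u=U$ shows that $a_0=\psi_d(\beta)$, so
\begin{equation}\label{eq:sep}
(b^\top u)^\beta-\psi_d(\beta)=g(b)^\top\Phi(u),\qquad b,u\in\Sp.
\end{equation}

The linear map $L:\R^m\to C(\Sp,\R)$, $(Lx)(b)=g(b)^\top x$, is continuous because its domain is finite-dimensional. By \eqref{eq:sep},
\begin{equation*}
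Z_{n,\beta}=LN_n,\qquad\text{where}\quad N_n=\frac1{\sqrt n}\sum_{j=1}^n\Phi(U_j).
\end{equation*}
The multivariate central limit theorem gives $N_n\cd N\sim\mathcal N_m(0,I_m)$. The continuous mapping theorem then gives $Z_{n,\beta}\cd Z_\beta:=LN$ in $C(\Sp,\R)$.

The process $Z_\beta(b)=g(b)^\top N$ is centred and Gaussian, its paths are continuous, and its covariance kernel is $g(b)^\top g(c)$. By \eqref{eq:sep} and by \eqref{eq:leg}, respectively,
\begin{equation*}
\E(b^\top U)^\beta(c^\top U)^\beta=\psi_d^2(\beta)+g(b)^\top g(c)=\sum_{k=0}^\beta a_k^2\,\nu_d(k)P_k^d(b^\top c).
\end{equation*}
The first equality identifies the kernel as $\rho_\beta$, and the second is \eqref{eq:eta}.\qed

\bigskip
\noindent\textbf{Proof of Proposition \ref{prop:coef}.}
We use Hecke's identity, with its usual proof by the mean value property, compare \cite{SW}, Chapter IV, Theorem 3.4. Let $p$ be a harmonic polynomial, homogeneous of degree $k$, and let $b\in\Sp$ satisfy $p(b)\ne0$. By \eqref{eq:sep} and orthonormality, $\E(b^\top U)^\beta p(U)=a_kp(b)$. Write $X\sim\mathcal N_d(0,I_d)$ as $X=RU$, with $R^2\sim\chi_d^2$ independent of $U$. Completing the square and then averaging the harmonic function $p$ over spheres centred at $sb$, we get
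\begin{equation*}
\E\,e^{sb^\top X}p(X)=e^{s^2/2}\,\E\,p(sb+X)=e^{s^2/2}s^kp(b),\qquad s\in\R.
\end{equation*}
The coefficient of $s^\beta$ on the left is $a_kp(b)\,\E R^{\beta+k}/\beta!$. On the right it is $0$ if $\beta-k$ is odd, and $p(b)/(2^ll!)$ if $\beta-k=2l$. In the latter case $\beta+k$ is even and $\E R^{\beta+k}=d(d+2)\cdots(d+\beta+k-2)$.\qed

\bigskip
\noindent\textbf{Proof of Theorem \ref{thm:cont}.}
Identity \eqref{eq:sep} is deterministic, so again $Z_{n,\beta}=LN_n$, now with $N_n=n^{-1/2}\sum_{j=1}^n\Phi(U_{nj})$. Put $\delta=\E h(U)\Phi(U)$ and fix $t\in\R^m$. Since $h$ and $\Phi$ are bounded and $h(U)$ is centred, expanding the exponential gives
\begin{equation*}
\E\left[\Big(1+\frac{h(U)}{\sqrt n}\Big)e^{\mathrm{i}t^\top\Phi(U)/\sqrt n}\right]=1+\frac{\mathrm{i}t^\top\delta-\|t\|^2/2}{n}+O(n^{-3/2}).
\end{equation*}
The $n$th power of this expression is the characteristic function of $N_n$ at $t$, and it tends to $\exp(\mathrm{i}t^\top\delta-\|t\|^2/2)$. By L\'evy's continuity theorem, $N_n\cd N+\delta$. Hence $Z_{n,\beta}\cd Z_\beta+L\delta$, and $L\delta=S_\beta^*$ by \eqref{eq:sep}. The statement on $T_{n,\beta}$ follows from the continuous mapping theorem.\qed

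\end{document}
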